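\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm2e}
\RestyleAlgo{boxed}
\LinesNumbered
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title{A Short Proof of the Dynamic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the dynamic Lov\'asz Local
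Lemma of Haeupler, Mitrovi\'c, Ramachandran, Sheu, and Tarjan (2026), which
says that local search efficiently maintains a flawless object under
insertions and deletions of flaws, even against an adversary who knows all
random bits.

\smallskip
The original proof encodes an execution as a witness forest, bounds the
probability of each forest, and sums these bounds using a branching process.
We record only one set: the flaws that the execution addresses before doing
anything that could have caused them. Deleting the first step changes this set
in exactly the way that the local lemma condition measures. The theorem
follows by induction on the number of steps.

\smallskip
The argument covers both the Moser--Tardos setting, with arbitrary flaw
selection, and the general framework of Achlioptas, Iliopoulos, and Sinclair.
Its bounds are explicit and slightly stronger than the original ones.
\end{abstract}

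\tableofcontents

\section{Introduction}

The Lov\'asz Local Lemma (LLL)~\cite{EL75} shows that a family of unlikely and
weakly dependent flaws can be avoided all at once. Moser and
Tardos~\cite{Mos09,MT10} proved that, in a product space, a flawless object is
found by the obvious local search: while some flaw is present, resample its
variables. Achlioptas, Iliopoulos, and Sinclair (AIS)~\cite{AIS19} later gave
a convergence condition for local search on arbitrary finite state spaces.

Haeupler, Mitrovi\'c, Ramachandran, Sheu, and Tarjan~\cite{HMRST26} showed that
both kinds of algorithm stay fast while an adversary inserts and deletes
flaws, and derived dynamic algorithms for satisfiability, coloring, and packet
routing. Their proof records the causal history of an execution in a forest.
It recovers from the forest what the algorithm did, bounds the probability of
each forest, and sums over forests by comparison with a branching process.
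This is carried out twice, once for each setting. It is natural to ask:
\begin{center}
\emph{How much of an execution must a proof of the dynamic LLL record?}
\end{center}
We show that a single set of flaws is enough.

\subsection{Our results}

\paragraph{Dynamic LLL.}
Our contribution is a new proof of the main theorem of~\cite{HMRST26}, in the
following form.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
\label{thm:informal}
Let a clairvoyant adversary make $q$ updates, describable by $m$ bits in all,
to an LLL instance with state space $\Omega$. Suppose that after each update
the LLL condition holds with slack $\eps$ and weights at most $\psi$. With
probability at least $1-2^{-q}$, local search restores a flawless state after
every update using
\[
  O\bigl((q\log(2+\psi)+m+\log|\Omega|)/\eps\bigr)
\]
steps in total.\footnote{The term $\log|\Omega|$ pays for the initial state.
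It covers every start when the reference measure is uniform, and it disappears
when the start is drawn from the reference measure.}
\end{theorem}

Remarks~\ref{rem:mt} and~\ref{rem:ais} derive each of the formal convergence
theorems of~\cite{HMRST26} from Theorem~\ref{thm:main}.

\paragraph{The proof.}
Call a flaw a \emph{source} if the execution addresses it before any step
could have caused it. We show that $t$ steps with source set $P$ occur with
probability at most $(1-\eps)^t\prod_{f\in P}\psi_f$, up to a factor for the
initial state. The set $P$ tells us which flaw $f$ to treat as the first one.
Deleting that step replaces $f$ by a set of flaws that the step may have
caused, and the LLL condition is precisely the inequality needed to sum over
this set. The updates enter only at the end: every source must be a freshly
inserted flaw.

There is no forest, no reconstruction of the execution, and no branching
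process. The proof consists of one lemma about sources
(Lemma~\ref{lem:sources}) and one short induction for each setting
(Claims~\ref{clm:mt} and~\ref{clm:ais}). It uses no outside result.

\subsection{Related work}

\paragraph{Dynamic LLL.}
The model, the algorithm, and the union bound over update sequences are
from~\cite{HMRST26}, as is the use of the fact that only the inserted flaw can
be present after an update. Assadi and Yazdanyar~\cite{AY26} independently
developed a dynamic entropy compression argument for coloring triangle-free
graphs. Ghaffari and Peng~\cite{GP26} obtain worst-case expected bounds for a
different algorithm, under a polynomial LLL criterion and against an oblivious
adversary.

\paragraph{Static LLL.}
The ingredients of our proof have static precedents. Achlioptas and
Iliopoulos~\cite{AI16} had the idea of tracking only those flaws that persist
until they are addressed, and of using a priority rule to identify the next
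one. In the AIS setting, our source set is the frontier of their forests. The
one-step estimate by charges comes from~\cite{AIK19,AIS19}.
Kolmogorov~\cite{Kol19} removed from the static AIS bound the term that we
remove from the dynamic one. The resampling table is from~\cite{MT10}, and
exchanging independent resamplings is the basis of the analyses of
Knuth~\cite{Knu15} and Kolmogorov~\cite{Kol18}.

Sums over witnesses have also been bounded without branching processes.
Giotis et al.~\cite{GKPT15} use a recurrence. Harvey and
Vondr\'ak~\cite{HV20} use induction for the stable set sequences
of~\cite{KS11}. Harris, Iliopoulos, and Kolmogorov~\cite{HIK20} use it for
witness DAGs, whose probabilities they bound by deleting source nodes. We
apply the induction to the executions themselves, so that bounding witnesses
and summing over them become one step, and we run it across all updates at
once.

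\subsection{Organization}

Section~\ref{sec:prelims} recalls the two settings.
Section~\ref{sec:dynamic} states the theorem, introduces sources, and reduces
the theorem to Lemma~\ref{lem:key}. Sections~\ref{sec:mt} and~\ref{sec:ais}
prove that lemma in the two settings. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Local search}

Let $\Omega$ be a finite set of states with a probability distribution
$\mu>0$, and let $\cF$ be a finite family of subsets of $\Omega$, called
\emph{flaws}. A flaw $f$ is \emph{present} at $\sigma$ if $\sigma\in f$.
\emph{Addressing} $f$ at such a state moves to the state $\tau$ with
probability $\rho_f(\sigma,\tau)$. If this probability is positive, we call
$\sigma\step{f}\tau$ a \emph{step}. The step \emph{introduces} a flaw $g$ if
$\tau\in g$ and either $\sigma\notin g$ or $g=f$.

The initial state is drawn from a distribution $\theta$, and we put
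$\kappa=\max_\sigma\theta(\sigma)/\mu(\sigma)$. Thus $\kappa=1$ if
$\theta=\mu$, and $\kappa\le|\Omega|$ if $\mu$ is uniform. Given weights
$\psi_f$, we write $\Psi(S)=\prod_{f\in S}\psi_f$. We abbreviate
$P\setminus\{f\}$ to $P-f$. Throughout, $0<\eps<1$.

\subsection{The variable setting}

Here $\mu$ is the joint law of finitely many independent variables. Each flaw
$f$ is determined by a set $\vbl(f)$ of variables, and addressing $f$
resamples them. Let $\Gamma_f$ consist of $f$ and all flaws that share a
variable with it.

\begin{condition}\label{cond:mt}
There are numbers $x_f\in[0,1)$ such that
$\mu(f)\le(1-\eps)\,x_f\prod_{g\in\Gamma_f-f}(1-x_g)$ for all $f\in\cF$.
\end{condition}

In this setting we use the weights $\psi_f=x_f/(1-x_f)$. Since
$\sum_{S\subseteq\Gamma_f}\Psi(S)=\prod_{g\in\Gamma_f}(1-x_g)^{-1}$, the
condition reads
\begin{equation}\label{eq:mt}
  \mu(f)\sum_{S\subseteq\Gamma_f}\Psi(S)\le(1-\eps)\,\psi_f .
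\end{equation}

\subsection{The AIS framework}

Here $\mu$ and the transition probabilities are arbitrary. If the algorithm
never selects $f$ at $\sigma$, we set $\rho_f(\sigma,\cdot)=0$. Let
$\In_f^S(\tau)$ be the set of states $\sigma$ such that $\sigma\step{f}\tau$
is a step that introduces every flaw in $S$. The \emph{charges} are
\begin{equation}\label{eq:charge}
  \gamma_f^S=\max_{\tau\in\Omega}\ \frac1{\mu(\tau)}
  \sum_{\sigma\in\In_f^S(\tau)}\mu(\sigma)\rho_f(\sigma,\tau).
\end{equation}
We use the general convergence condition exactly as it appears
in~\cite{HMRST26}.

\begin{condition}\label{cond:ais}
There are weights $\psi_f>0$ such that
$\sum_{S\subseteq\cF}\gamma_f^S\,\Psi(S)\le(1-\eps)\,\psi_f$ for all
$f\in\cF$.
\end{condition}

\section{The Dynamic Lov\'asz Local Lemma}
\label{sec:dynamic}

\subsection{Dynamic setup}

We start from $\cF_0=\emptyset$. For $k=1,\dots,q$, the $k$th update inserts
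or deletes one flaw and so produces $\cF_k$. The space $\Omega$, the measure
$\mu$, and the slack $\eps$ stay fixed. The transition probabilities and
weights of the flaws in $\cF_k$ may depend in any way on the first $k$
updates. The \emph{cost} of an update sequence is $\sum\ln(1+\psi_f)$, where
the sum is over its insertions and $\psi_f$ is the weight of the inserted flaw
right after its insertion.

\paragraph{Adversaries.}
A \emph{clairvoyant} adversary sees the initial state and all of the
algorithm's randomness in advance, and then picks one of at most $2^m$
admissible update sequences. Adaptive adversaries are a special case, and a
fixed sequence is the case $m=0$.

\subsection{The dynamic resampling algorithm}

We analyze Algorithm~\ref{alg:dyn}. The $k$th iteration of its outer loop is
\emph{phase} $k$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Draw $\sigma$ from $\theta$\;
\For{$k=1,\dots,q$}{
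  Apply the $k$th update\;
  \While{some flaw of $\cF_k$ is present at $\sigma$}{
    Select such a flaw $f$ and replace $\sigma$ by a sample from
    $\rho_f(\sigma,\cdot)$\;
  }
  Output $\sigma$\;
}
\caption{Local search under updates.}
\label{alg:dyn}
\end{algorithm}

\paragraph{Flaw selection in the variable setting.}
The randomness is a \emph{table} with one infinite stack of independent
samples for each variable. The tops of the stacks form the current state, so
the top row is drawn from $\theta$, independently of the rest. Addressing $f$
pops the stacks of $\vbl(f)$. Selection is arbitrary, and may even be left to
the adversary.\footnote{If selection does not look at future random bits, then
the law of the execution on a fixed update sequence does not depend on how the
bits are stored. Our proof then applies to any implementation.}

\paragraph{Flaw selection in the AIS framework.}
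The algorithm follows a \emph{priority rule}: it selects the present flaw that
comes first in some linear order on $\cF_k$. The order may depend on the
updates so far and on the sequence of flaws addressed so far, but not
otherwise on the states visited. This includes the iteration-dependent
permutations analyzed in~\cite{HMRST26}. Random orders drawn independently in
advance are handled by conditioning on them.\footnote{Some restriction is
needed even statically. Take four flaws equal to $\Omega=\{1,2,3,4\}$, let
each redraw the state uniformly, and select the $i$th flaw at state $i$.
Condition~\ref{cond:ais} holds with $\mu$ uniform, $\psi\equiv1$, and
$\eps=1/2$, but no state is flawless.}

\begin{theorem}\label{thm:main}
Suppose that every admissible update sequence has cost at most $M$, and that
after every update Condition~\ref{cond:mt} holds (in the variable setting) or
Condition~\ref{cond:ais} holds (in the AIS framework). Against a clairvoyant
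adversary, the total number $T$ of steps of Algorithm~\ref{alg:dyn} satisfies
\[
  \Pr[T\ge s]\le\kappa\,2^m e^M(1-\eps)^s
  \qquad\text{for every integer } s\ge0 .
\]
In particular, $\eps T\le\ln\kappa+m\ln2+M+\ln\delta^{-1}$ with probability at
least $1-\delta$.
\end{theorem}

Theorem~\ref{thm:informal} is the case $M\le q\ln(1+\psi)$,
$\kappa\le|\Omega|$, and $\delta=2^{-q}$.

\subsection{Analysis by sources}

Fix an update sequence. From now on, a flaw that is active in several phases
counts as several flaws, one for each phase. Every flaw $f$ then has a single
phase, a single $\rho_f$, and a single weight $\psi_f$. The set $\Gamma_f$
lies in the phase of $f$, and a step addressing $f$ introduces only flaws of
that phase.

We say that a step addressing $f$ \emph{affects} $g$ if $g\in\Gamma_f$ (in the
variable setting) or if the step introduces $g$ (in the AIS framework). In
both settings, a step affects every flaw that it introduces.

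\begin{definition}
A \emph{run} of length $t\ge0$ is a sequence of steps
$\sigma_0\step{f_1}\sigma_1\step{f_2}\cdots\step{f_t}\sigma_t$ in which the
phases of $f_1,\dots,f_t$ never decrease. Its \emph{tail} is obtained by
deleting the first step. A flaw $g$ is a \emph{source} of the run if some step
addresses $g$ and no step before that one affects $g$.
\end{definition}

The first flaw $f_1$ is always a source. Hence the source set is empty exactly
when $t=0$.

\begin{lemma}\label{lem:sources}
Consider a run with source set $P$ whose first step addresses $f$.
\begin{itemize}
\item[(a)] Every $g\in P$ is present just before the first step in the phase
of $g$.
\item[(b)] The source set of the tail is a disjoint union $(P-f)\cup S$, where
the first step affects every flaw in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The flaw $g$ is present when it is first addressed, and no earlier step of
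its phase introduces it. Going backwards through these steps, we find that it
was present before each of them.

(b) Every flaw in $P-f$ is a source of the tail. Let $g$ be any other source
of the tail. If $g\ne f$, then $g\notin P$, which can only be because the
first step affects $g$. If $g=f$, then the tail begins in the phase of $f$. By
(a) applied to the tail, $f$ is present after the first step, so that step
introduces it.
\end{proof}

The next two sections prove the following bound. In the variable setting,
``some execution'' ranges over all ways of selecting flaws. In the AIS
framework, the randomness determines the execution.

\begin{lemma}\label{lem:key}
Fix an admissible update sequence, an integer $s\ge0$, and a set $P$ of flaws.
The probability that some execution begins with a run of length $s$ and source
set $P$ is at most $\kappa(1-\eps)^s\,\Psi(P)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
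Fix an update sequence. Let $N$ be the set of inserted flaws, each taken in
the phase of its insertion. Consider the first $s$ steps of an execution, and
a source $g$ of this run in phase $k$. By Lemma~\ref{lem:sources}(a), $g$ is
present when phase $k$ begins. No flaw of $\cF_{k-1}$ is present at that
moment, so $g\in N$. By Lemma~\ref{lem:key}, the probability that some
execution makes at least $s$ steps is therefore at most
\[
  \kappa(1-\eps)^s\sum_{P\subseteq N}\Psi(P)
  =\kappa(1-\eps)^s\prod_{f\in N}(1+\psi_f)
  \le\kappa\,e^M(1-\eps)^s .
\]
A clairvoyant adversary can force $s$ steps only if this event occurs for one
of the at most $2^m$ admissible sequences. A union bound gives the first
assertion, and $1-\eps\le e^{-\eps}$ gives the second.
\end{proof}

\section{The variable setting -- proof of convergence}
\label{sec:mt}

Drawing the top row of the table from $\theta$ instead of $\mu$ multiplies the
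probability of any event by at most $\kappa$. We may therefore assume that
$\theta=\mu$, so that all entries of the table $R$ are independent.

A sequence of flaws with nondecreasing phases \emph{fits} $R$ if, when we
address the flaws in this order using $R$, each one is present at its turn.
Such a sequence defines a run, whose source set depends only on the sequence.
Let $E_t(P)$ be the event that some sequence of length $t$ with source set $P$
fits $R$. The flaws addressed by any execution form a fitting sequence, so
Lemma~\ref{lem:key} follows from the next claim.

\begin{claim}\label{clm:mt}
For all $t$ and $P$, we have $\Pr[E_t(P)]\le(1-\eps)^t\,\Psi(P)$.
\end{claim}

\begin{proof}
We use induction on $t$. The claim is trivial if $t=0$ or $P=\emptyset$.
Otherwise, fix a flaw $f$ of the earliest phase that occurs in $P$.

Suppose that a sequence of length $t$ with source set $P$ fits $R$. Its first
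flaw lies in $P$, so all flaws before the first occurrence of $f$ are in the
phase of $f$. Since $f$ is a source, none of them shares a variable with $f$.
Move this occurrence of $f$ to the front. Each stack is still used by the same
resamplings in the same order, so the new sequence fits $R$ and has source set
$P$.

It follows that $f$ is present in the top row. Moreover, by
Lemma~\ref{lem:sources}(b), the table $R'$ left after popping $\vbl(f)$
satisfies $E_{t-1}((P-f)\cup S)$ for some $S\subseteq\Gamma_f$ disjoint from
$P-f$. The presence of $f$ depends only on the popped entries, while $R'$ is
independent of these entries and has the same law as $R$. By the induction
hypothesis and~\eqref{eq:mt},
\[
  \Pr[E_t(P)]
  \le\mu(f)\sum_{S\subseteq\Gamma_f}(1-\eps)^{t-1}\,\Psi(P-f)\,\Psi(S)
  \le(1-\eps)^t\,\Psi(P). \qedhere
\]
\end{proof}

\begin{remark}\label{rem:mt}
Here $\ln(1+\psi_f)=\ln\frac1{1-x_f}$, so our cost is at most the one
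in~\cite{HMRST26}. For a random start ($\kappa=1$), Theorem~\ref{thm:main}
gives $\eps T=O(m+M+\log\delta^{-1})$. This is Theorem~4.6 of~\cite{HMRST26}
without its additive term $q$, and the case $m=0$ is their Theorem~4.5. With
uniform variables, an arbitrary start adds $O(\log|\Omega|)$; by a further
union bound, this holds even if the adversary picks the start. That gives
their Theorem~4.8.
\end{remark}

\section{The AIS framework -- proof of convergence}
\label{sec:ais}

With the update sequence fixed, a priority rule $\pi$ assigns to every finite
sequence $h$ of flaws an order $\pi(h)$ on the flaws of each phase. A run
$w=(\sigma_0\step{f_1}\cdots\step{f_t}\sigma_t)$ \emph{follows} $\pi$ if each
$f_i$ comes first in $\pi(f_1,\dots,f_{i-1})$ among the flaws of its phase
that are present at $\sigma_{i-1}$. The \emph{mass} of $w$ is
\[
  \wt(w)=\mu(\sigma_0)\prod_{i=1}^t\rho_{f_i}(\sigma_{i-1},\sigma_i).
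\]
Every initial segment of the execution follows the algorithm's rule, and the
execution begins with a given run $w$ with probability at most
$\kappa\,\wt(w)$. So Lemma~\ref{lem:key} follows from the next claim.

\begin{claim}\label{clm:ais}
For all $t$ and $P$ and every priority rule $\pi$, the runs of length $t$ that
follow $\pi$ and have source set $P$ have total mass at most
$(1-\eps)^t\,\Psi(P)$.
\end{claim}

\begin{proof}
We use induction on $t$. The runs of length $0$ are the single states, of
total mass $1$, so the claim is trivial if $t=0$ or $P=\emptyset$. Otherwise,
among the flaws of the earliest phase that occurs in $P$, let $f$ come first
in the order that $\pi$ assigns to the empty sequence.

Every run counted in the claim begins by addressing $f$. Indeed, its first
flaw $f_1$ lies in $P$ and is in the phase of $f$, so $f_1$ does not precede
$f$. By Lemma~\ref{lem:sources}(a), $f$ is present at $\sigma_0$, so $f$ does
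not precede $f_1$.

The tail of such a run therefore follows the rule $h\mapsto\pi(f,h)$. By
Lemma~\ref{lem:sources}(b), its source set is a disjoint union $(P-f)\cup S$,
where the first step introduces every flaw in $S$. Fix $S$ and the tail $w'$,
and let $\tau$ be the first state of $w'$. By~\eqref{eq:charge}, the counted
runs with this tail have total mass at most
\[
  \sum_{\sigma\in\In_f^S(\tau)}\mu(\sigma)\rho_f(\sigma,\tau)\,
  \frac{\wt(w')}{\mu(\tau)}
  \le\gamma_f^S\,\wt(w').
\]
Sum over $w'$ using the induction hypothesis, and then over $S$ using
Condition~\ref{cond:ais} for the phase of $f$. The total mass is at most
\[
  \sum_S\gamma_f^S\,(1-\eps)^{t-1}\,\Psi(P-f)\,\Psi(S)
  \le(1-\eps)^t\,\Psi(P). \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:ais}
The case $m=0$ is Theorem~5.1 of~\cite{HMRST26} without its term involving
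$\max_S1/\Psi(S)$. Their Theorem~5.2 concerns $K\ge2$ possible updates and
weights at most $\psi$. Taking $2^m=K^q$, we obtain
\[
  \eps T=O\bigl(q\log K+q\log(1+\psi)+\log\kappa+\log\delta^{-1}\bigr).
\]
The bound printed there is $O(q\log(K\psi)+q\log\psi^{-1}+\log\delta^{-1})$.
Ours implies it once we restore the term $\log\kappa$, which their proof
inherits from their Theorem~5.1, and omit $q\log\psi^{-1}$ when it is
negative. Both corrections are necessary.\footnote{Let
$\Omega=\{*,0,\dots,n\}$ with $\mu(*)=1/2$ and $\mu(i)\propto4^{-i}$. Address
$g=\{1,\dots,n\}$ by $i\to i-1$, and $h=\{*\}$ by $*\to n$.
Condition~\ref{cond:ais} holds with $\eps=1/2$, $\psi_g=1$, and $\psi_h$
large. Starting at $n$ and inserting $g$ takes $n$ steps, although $q=\psi=1$.
Starting from $\mu$ and inserting $g$ and then $h$ takes $n+1$ steps with
probability $1/2$, although $q=2$ and $\kappa=1$.}
\end{remark}

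\section{Conclusion and future work}
\label{sec:conclusion}

Two extensions can be read off the proof. An update may insert and delete many
flaws at once, since this only changes the set $N$. In the variable setting,
two sources in the same phase never share a variable, so the sum
in~\eqref{eq:mt} may be restricted to sets of flaws with pairwise disjoint
variables. This gives a dynamic form of the cluster expansion criterion
of~\cite{Peg14}.

The adversary enters our proof only through the final union bound, which
produces the term $m$. It would be interesting to know how far this term can
be reduced for an adversary that is adaptive but not clairvoyant.

\end{document}
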